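\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rski}{R_{\mathrm{ski}}}
\newcommand{\rall}{\rho_{\mathrm{all}}}
\newcommand{\cL}{\mathcal{L}}

\title{Sharp Thresholds for Two-Scale Ski Rental via Monotone Dual Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit ski rental in which one distribution over horizons is evaluated at two scales with ratio $\rho<1$. Banerjee, Jiang, and Munagala showed that an algorithm can uniformly beat $e/(e-1)$ at one of the two scales exactly when $\rho$ lies below a threshold. The threshold is about $0.311$ for algorithms that buy by the breakeven time, and about $0.338$ for arbitrary algorithms. Their proof depends on several analytic estimates verified in Lean.

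We give a short, self-contained proof of both theorems that can be checked by hand. The main observation is that the dual weights, suitably scaled, decrease pointwise in $\rho$. As a result, each theorem needs to be analyzed only at its threshold. An appendix gives a one-page proof of the tight two-rate prophet inequality from the same paper.
\end{abstract}

\section{Introduction}

The optimal randomized competitive ratio for ski rental is $\Rski=e/(e-1)$~\cite{KMMO94}. Rescaling the horizon does not change this ratio, since the adversary can rescale its input in response. Banerjee, Jiang, and Munagala~\cite{BJM26}, motivated by input subsampling, require the adversary to commit to one input for two scales. The algorithm succeeds if it does well at either of them.

Their main result is a phase transition in the ratio $\rho$ of the two scales. Its proof treats each $\rho$ as a separate problem with a further dual parameter. This leads to inequalities between infinite series in up to three variables, several of which are certified by computer using Bernstein polynomials. This paper addresses the following question: \emph{can the problems at different values of $\rho$ be compared directly?} We show that they can, and that the comparison removes the need for these certificates.

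\subsection{Our results}

Call an algorithm \emph{improving} if, against every distribution over horizons, it beats $\Rski$ by a fixed amount at one of the two scales. Section~\ref{sec:model} gives the formal definition. For $j=1,2$, let
\[
S_j(\rho)=\sum_{n\ge0}\frac{(-1)^n}{(n+j)!\,(1+\rho^n)},
\]
and let $\rho_\star\in(0.3105,\,0.311)$ and $\rall\in(0.3375,\,0.338)$ be the solutions of
\begin{equation}\label{eq:thresholds}
(1+\rho)S_1(\rho)=\rho
\qquad\text{and}\qquad
2\rho S_1(\rho)+(1+\rho^2)S_2(\rho)=\rho,
\end{equation}
respectively. We show that these solutions exist and are unique in the stated intervals, and we prove the following results, which are Theorems~4 and~5 of~\cite{BJM26}.

\begin{theorem}[Buying by the breakeven time]\label{thm:early}
Let $0<\rho<1$. An improving algorithm with buy time in $[0,1]$ exists if and only if $\rho<\rho_\star$.
\end{theorem}

\begin{theorem}[Arbitrary buy times]\label{thm:all}
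Let $0<\rho<1$. An improving algorithm exists if and only if $\rho<\rall$.
\end{theorem}

The proof uses no result of~\cite{BJM26}. Its numerical content is one four-term sum, one six-term sum, and a four-row table that locates the thresholds.

\paragraph{Technical highlights.}
We keep the primal--dual framework of~\cite{BJM26}. Residual curves, the two-scale inequality, the dual weights and their power series, and the oscillating construction all come from that paper. The simplification has three sources.

First, the dual weight at a fixed horizon is strictly decreasing in $\rho$. Impossibility at the threshold therefore carries over to every larger ratio, and the witness at the threshold yields an algorithm for every smaller ratio. We need no separate analysis of the two threshold functions as $\rho$ varies, and no special argument for small $\rho$.

Second, the algorithm enters the dual bound only through a nonincreasing function. Chebyshev's integral inequality then eliminates the dual parameter for both algorithm classes at once. The convexity estimate for late buying, a three-variable inequality in~\cite{BJM26}, is needed at just one choice of the parameters.

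Third, one elementary lemma on alternating series supplies the pointwise signs used in these steps.

\subsection{Related work}

\noindent\textbf{Ski rental.}
The exponential equalizer is due to Karlin et al.~\cite{KMMO94}; see also~\cite{KKR03}. Dinitz et al.~\cite{DILMV23} add constraints on tail risk, and~\cite{CD26,KF26} give the algorithm a predicted distribution of the horizon. These works evaluate the input at a single scale. We know of no proof of Theorems~\ref{thm:early} and~\ref{thm:all} other than that of~\cite{BJM26}.

\medskip
\noindent\textbf{Prophet inequalities.}
The other sharp result of~\cite{BJM26} determines how far the factor $2$ in the prophet inequality~\cite{KS77} drops when one instance is subsampled at two rates. Appendix~\ref{app:prophet} shortens its proof. The bound at the lower rate is a relative of the comparisons for bounded variables due to Hill and Kertz~\cite{HK81} and Hill~\cite{Hill83}.

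\section{Two-Scale Ski Rental}

We first describe improving algorithms through their residual curves. We then prove the monotonicity of the dual weights, analyze the two thresholds, and deduce both theorems together.

\subsection{Model and objectives}\label{sec:model}

Buying at time $x\in[0,\infty]$ costs $c_x(y)=y$ at a horizon $y<x$, and $c_x(y)=x+1$ at a horizon $y\ge x$. The offline cost is $\OPT(y)=\min\{y,1\}$. An algorithm is a distribution $F$ of the buy time $X$, with cost curve $C_F(y)=\E[c_X(y)]$. The \emph{equalizer} $F^\star$ has density $e^x/(e-1)$ on $[0,1]$, and direct integration gives $C_{F^\star}=\Rski\OPT$.

Fix $\rho\in(0,1)$. We say that $F$ \emph{meets the target $R$} if
\[
\min\left\{\frac{\E_{y\sim\mu}[C_F(y)]}{\E_{y\sim\mu}[\OPT(y)]},\
\frac{\E_{y\sim\mu}[C_F(\rho y)]}{\E_{y\sim\mu}[\OPT(\rho y)]}\right\}\le R
\]
for every distribution $\mu$ on $[0,\infty)$ that is not concentrated at $0$. It is \emph{improving} if it meets some target $R<\Rski$.

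\subsection{Residual curves and realization}

The \emph{residual curve} of $F$ at target $R$ is $A=C_F-R\cdot\OPT$. Write $\cL(A)=\int_0^\infty A(y)e^{-y}\,dy$. Direct integration gives
\begin{equation}\label{eq:mass}
\cL(c_x)=1\quad\text{for every }x\in[0,\infty],\qquad \cL(\OPT)=1/\Rski.
\end{equation}
The central condition is the \emph{two-scale inequality}
\begin{equation}\label{eq:two}
A(y)+\gamma A(\rho y)\le0 .
\end{equation}
If a bounded residual curve satisfies \eqref{eq:two} for some $\gamma>0$ and all $y\ge0$, then $\E_\mu[A(y)]$ and $\E_\mu[A(\rho y)]$ cannot both be positive, so $F$ meets the target. The next lemma goes in the other direction. By a \emph{tail} we mean a nonnegative, nonincreasing function on $[1,\infty)$.

\begin{lemma}[Necessary conditions]\label{lem:necessary}
Suppose $F$ meets a target $R<\Rski$, and let $A$ be its residual curve. Then $\cL(A)>0$, inequality \eqref{eq:two} holds for some $\gamma>\rho$ and all $y>0$, and the restriction of $-A$ to $[1,\infty)$ is a tail.
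\end{lemma}

\begin{proof}
By \eqref{eq:mass}, $\cL(A)=1-R/\Rski>0$. Taking $\mu$ with finite support shows that the convex hull of $\{(A(y),A(\rho y)):y>0\}$ misses the open positive quadrant. A separating line gives $\alpha,\beta\ge0$, not both zero, with $\alpha A(y)+\beta A(\rho y)\le0$ for all $y>0$. Since $A$ is positive somewhere on $(0,\infty)$, neither coefficient vanishes. Put $\gamma=\beta/\alpha$.

Let $A^+,A^-\ge0$ be the positive and negative parts of $A$. If $\gamma\le\rho$, then \eqref{eq:two} gives $\rho A^-(\rho y)\ge A^+(y)$. Hence
\[
\cL(A^-)=\int_0^\infty\rho A^-(\rho y)e^{-\rho y}\,dy\ge\cL(A^+),
\]
contradicting $\cL(A)>0$. Thus $\gamma>\rho$. Finally, $A=C_F-R$ is nondecreasing on $[1,\infty)$, so $(1+\gamma)A(y)\le A(y/\rho)+\gamma A(y)\le0$ there.
\end{proof}

\begin{lemma}[Realization]\label{lem:realize}
Let $Z$ be Lipschitz on $[0,\infty)$ and constant on $[1,\infty)$, with $Z(0)=0$. Let $A=Z$, or let $A=Z+c_\tau$ for a finite $\tau>1$. If $\cL(A)>0$, then a positive multiple of $A$ is the residual curve of an algorithm at a target below $\Rski$. When $A=Z$, the algorithm buys by time $1$.
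\end{lemma}

\begin{proof}
The function $H(y)=e^y\int_y^\infty e^{-x}Z'(x)\,dx$ is Lipschitz, vanishes on $[1,\infty)$, and satisfies $H-H'=Z'$ almost everywhere. Let $\nu$ be the signed measure on $[0,1]$ with bounded density $-H'$. Integration by parts gives
\[
\int c_x(y)\,d\nu(x)=-\int_0^y(x+1)H'(x)\,dx+yH(y)=\int_0^y(H-H')\,dx=Z(y).
\]
If $A=Z+c_\tau$, add to $\nu$ a unit atom at $\tau$. In both cases $\int c_x\,d\nu(x)=A$, so $\nu$ has total mass $\cL(A)$ by \eqref{eq:mass}. The density of $F^\star$ is bounded away from zero on $[0,1]$. For small $\varepsilon>0$, therefore, $(F^\star+\varepsilon\nu)/(1+\varepsilon\cL(A))$ is a probability measure. Its cost curve is $(\Rski\OPT+\varepsilon A)/(1+\varepsilon\cL(A))$, which proves the lemma with target $\Rski/(1+\varepsilon\cL(A))$.
\end{proof}

\subsection{Monotonicity of the dual weights}

For $s\ge1$, which will play the role of $\gamma/\rho$, define the \emph{dual weight}
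\[
\lambda_{\rho,s}(y)=\sum_{n\ge0}\frac{(-\rho y)^n}{n!\,(s+\rho^n)} .
\]
In the notation of~\cite{BJM26}, this is $\xi U_{\rho,\xi}(\rho y)$ with $\xi=1/s$. The factorials justify every termwise differentiation and integration below. Comparing coefficients gives
\begin{equation}\label{eq:rec}
\lambda_{\rho,s}(y)+s\,\lambda_{\rho,s}(y/\rho)=e^{-y}.
\end{equation}
The \emph{gain} of a tail $w$ is
\[
G(w;\rho,s)=\int_1^{1/\rho}w(y)\lambda_{\rho,s}(y)\,dy-\int_1^\infty w(y)e^{-y}\,dy .
\]
We will see that an improving algorithm must have a tail with positive gain. We begin with a positivity criterion.

\begin{lemma}[Alternating series]\label{lem:alt}
Let $b_0,b_1,\dots$ be positive, and suppose the ratios $r_n=b_n/b_{n-1}$ satisfy $e/(e-1)>r_1\ge r_2\ge\dots\ge1$. Then $\sum_{n\ge0}b_n(-t)^n/n!>0$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
Put $d_n=b_n-b_1$. For $n\ge2$,
\[
0\le d_{n+1}-d_n=b_n(r_{n+1}-1)\le b_n(r_n-1)=r_n(b_n-b_{n-1})\le2d_n .
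\]
Thus $0\le d_{n+1}\le(n+1)d_n$, and the terms of the alternating series $\sum_{n\ge2}d_n(-t)^n/n!$ are nonincreasing in magnitude. Its sum is therefore nonnegative, and
\[
\sum_{n\ge0}b_n\frac{(-t)^n}{n!}\ge b_0-b_1(1-e^{-t})\ge b_0-b_1(1-1/e)>0. \qedhere
\]
\end{proof}

For $s\ge1$, the ratios $(s+\rho^{n-1})/(s+\rho^n)$ lie in $[1,2]$ and decrease in both $n$ and $s$. So when $b_n$ is a product of shifts of $1/(s+\rho^n)$, the only condition to check in Lemma~\ref{lem:alt} is $r_1<e/(e-1)=1.58\ldots$ at $s=1$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $0<\rho<1$ and $s\ge1$.
\begin{enumerate}
\item[(a)] $\partial_\rho\lambda_{\rho,s}(y)<0$ for $0<y\le1/\rho$.
\item[(b)] If $\rho\ge0.31$, then $\lambda_{\rho,s}(y)>0$ for $0\le y\le1/\rho$.
\item[(c)] If $0.31\le\rho\le0.34$, then $G(w;\rho,s)\le G(w;\rho,1)$ for every tail $w$.
\end{enumerate}
Consequently, for every tail $w$,
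\begin{equation}\label{eq:compare}
G(w;\rho,s)\le G(w;\rho_0,1)\qquad\text{whenever }\rho_0\in[0.31,0.34]\text{ and }\rho\ge\rho_0 .
\end{equation}
\end{lemma}

\begin{proof}
(a) Differentiating gives
\[
\partial_\rho\lambda_{\rho,s}(y)=-sy\,P(\rho y),\qquad
P(t)=\sum_{n\ge0}\frac{(-t)^n}{n!\,(s+\rho^{n+1})^2}.
\]
Since $5\rho^2-4\rho+1>0$, we have $\bigl(\frac{1+\rho}{1+\rho^2}\bigr)^2<(5/4)^2<1.57$. Lemma~\ref{lem:alt} shows that $P>0$ on $[0,1]$.

(b) Apply Lemma~\ref{lem:alt} with $b_n=1/(s+\rho^n)$, using $2/(1+\rho)<1.53$.

(c) Let
\[
N(y)=-\partial_s\lambda_{\rho,s}(y)=\sum_{n\ge0}\frac{(-\rho y)^n}{n!\,(s+\rho^n)^2}.
\]
It suffices to show that $\int_1^{1/\rho}wN\,dy\ge0$ for every $s\ge1$. We have $N'(y)=-\rho P(\rho y)<0$, so $w$ and $N$ are both nonincreasing on $[1,1/\rho]$. By Chebyshev's integral inequality, the average of $wN$ over this interval is at least the product of the averages of $w$ and $N$. It remains to show that the average $\bar N$ of $N$ is nonnegative.

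The ratio of the magnitudes of terms $n+1$ and $n$ of $N$ is at most $4/(n+1)$, so the first four terms give a lower bound. The average of $(\rho y)^n/n!$ is $m_n=(1+\rho+\dots+\rho^n)/(n+1)!$. Therefore
\begin{equation}\label{eq:four}
(s+\rho)^2\bar N\ge
\Bigl(\frac{s+\rho}{s+1}\Bigr)^2-m_1+m_2\Bigl(\frac{s+\rho}{s+\rho^2}\Bigr)^2-m_3\Bigl(\frac{s+\rho}{s+\rho^3}\Bigr)^2 .
\end{equation}
The right side is nondecreasing in $s$. This is clear for the last term, taken with its sign. The other terms have total derivative
\[
2(1-\rho)(s+\rho)\left[\frac1{(s+1)^3}-\frac{\rho\,m_2}{(s+\rho^2)^3}\right]\ge0,
\]
because $s+1\le2(s+\rho^2)$ and $\rho\,m_2<1/8$. At $s=1$, the right side of \eqref{eq:four} divided by $(1+\rho)^2$ is
\[
\frac14-\frac1{2(1+\rho)}+\frac{1+\rho/(1+\rho^2)}{6(1+\rho^2)}-\frac{(1+\rho)(1+\rho^2)}{24(1+\rho^3)^2}
>0.25-0.382+0.191-0.059=0.
\]
Here we used $1.31\le1+\rho\le1.34$, $\rho/(1+\rho^2)\ge0.28$, $1+\rho^2\le1.1156$, and $(1+\rho^3)^2\ge1.06$. This proves (c).

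Finally, (a) and then (b) give
\[
\int_1^{1/\rho}w\lambda_{\rho,s}\,dy\le\int_1^{1/\rho}w\lambda_{\rho_0,s}\,dy\le\int_1^{1/\rho_0}w\lambda_{\rho_0,s}\,dy .
\]
Applying (c) at $\rho_0$ yields \eqref{eq:compare}.
\end{proof}

\subsection{The two thresholds}

We need two kinds of tails. One is the constant $\mathbf 1$. The other is the unpaid cost of buying at a finite time $x$,
\[
w_x(y)=x+1-c_x(y)=(x+1-y)\,\mathbf 1_{\{y<x\}}\qquad(y\ge1).
\]
Note that $w_x=0$ for $x\le1$, and that $\int_1^\infty w_x(y)e^{-y}\,dy=(x-1)/e$ for $x\ge1$.

\begin{lemma}[Gains at the thresholds]\label{lem:thr}
The equations \eqref{eq:thresholds} have solutions $\rho_\star\in(0.3105,0.311)$ and $\rall\in(0.3375,0.338)$. Any such solutions satisfy
\begin{enumerate}
\item[(a)] $G(\mathbf 1;\rho_\star,1)=0$ and $G(w_{1/\rall};\rall,1)=0$;
\item[(b)] $G(\mathbf 1;\rall,1)\le0$, and $G(w_x;\rall,1)\le0$ for every $x$.
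\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $S_1$ and $S_2$ decrease in magnitude, so nine terms determine each sum to within $1/10!$. The resulting values below are accurate to $10^{-5}$, and the last two columns to $2\cdot10^{-5}$.
\[
\begin{array}{c|cc|cc}
\rho&S_1&S_2&(1+\rho)S_1-\rho&2\rho S_1+(1+\rho^2)S_2-\rho\\\hline
0.3105&0.23707&&+0.00018&\\
0.3110&0.23718&&-0.00006&\\
0.3375&0.24269&0.15597&&+0.00005\\
0.3380&0.24279&0.15600&&-0.00005
\end{array}
\]
The solutions exist by continuity.

(a) Write $T=1/\rho$ and $\lambda=\lambda_{\rho,1}$. Substituting $t=\rho y$ and integrating termwise,
\begin{align*}
\rho\int_1^T\lambda\,dy
&=\sum_{n\ge0}\frac{(-1)^n}{1+\rho^n}\cdot\frac{1-\rho^{n+1}}{(n+1)!}
=(1+\rho)S_1-\rho(1-1/e),\\
\rho^2\int_1^Tw_T\lambda\,dy
&=\sum_{n\ge0}\frac{(-1)^n}{1+\rho^n}\left[\frac{\rho(1-\rho^n)}{(n+1)!}+\frac{1-\rho^{n+2}}{(n+2)!}\right]\\
&=2\rho S_1-\rho(1-1/e)+(1+\rho^2)S_2-\rho^2/e .
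\end{align*}
The final equalities use $(1-\rho^{n+j})/(1+\rho^n)=(1+\rho^j)/(1+\rho^n)-\rho^j$ for $j=0,1,2$. Hence
\[
\rho\,G(\mathbf 1;\rho,1)=(1+\rho)S_1-\rho,\qquad
\rho^2G(w_T;\rho,1)=2\rho S_1+(1+\rho^2)S_2-\rho,
\]
which proves (a).

(b) Now take $\rho=\rall$. The first claim follows from (a) and \eqref{eq:compare} with $\rho_0=\rho_\star$. For the second, let $h(x)=G(w_x;\rho,1)$, so that $h(1)=h(T)=0$. For $x\ge T$,
\[
h(x)=h(T)+(x-T)\,G(\mathbf 1;\rho,1)\le0 .
\]
It thus suffices to show that $h$ is convex on $[1,T]$. On this interval $h(x)=\int_1^x(x+1-y)\lambda(y)\,dy-(x-1)/e$, so
\[
h''(x)=\lambda(x)+\lambda'(x)=(1-\rho)\,Q(\rho x),\qquad
Q(t)=\sum_{n\ge0}\frac{(-t)^n}{n!\,(1+\rho^n)(1+\rho^{n+1})}.
\]
Lemma~\ref{lem:alt} applies to $-Q'$, with $r_1=(1+\rho)/(1+\rho^3)<1.34$. Therefore $Q(t)\ge Q(1)$ on $[0,1]$. The terms of $Q(1)$ decrease in magnitude from $n=1$ on, so the first six give a lower bound. Each magnitude is also decreasing in $\rho$. Evaluating the positive terms at $0.34$ and the negative terms at $1/3$ gives
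\[
Q(1)\ge0.373-0.675+0.431-0.159+0.040-0.009>0. \qedhere
\]
\end{proof}

The two conditions in (a) are the equations $D(\rho,1)=1$ and $K(\rho,1)=0$ that define the thresholds in~\cite{BJM26}.

\subsection{Proof of Theorems~\ref{thm:early} and~\ref{thm:all}}

Let $\rho_0=\rho_\star$ for Theorem~\ref{thm:early}, and $\rho_0=\rall$ for Theorem~\ref{thm:all}.

\begin{proof}
\textbf{Impossibility for $\rho\ge\rho_0$.}
Suppose an algorithm in the relevant class meets a target $R<\Rski$. Take $A$ and $\gamma$ from Lemma~\ref{lem:necessary}, and let $w$ be the tail $-A$. Put $s=\gamma/\rho>1$ and $\lambda=\lambda_{\rho,s}$. By Lemma~\ref{lem:mono}(b), we may integrate \eqref{eq:two} against $\lambda$ on $[0,1/\rho]$. A change of variables and \eqref{eq:rec} give
\[
0\ge\int_0^{1/\rho}\lambda(y)\bigl(A(y)+\gamma A(\rho y)\bigr)dy
=\int_0^1A(y)e^{-y}\,dy-\int_1^{1/\rho}w(y)\lambda(y)\,dy .
\]
Together with \eqref{eq:compare}, this shows that
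\begin{equation}\label{eq:contra}
0<\cL(A)\le G(w;\rho,s)\le G(w;\rho_0,1).
\end{equation}

If the algorithm buys by time $1$, then $w$ is constant. Lemma~\ref{lem:thr}(a) gives $G(w;\rho_\star,1)=0$, contradicting \eqref{eq:contra}.

For an arbitrary algorithm, $w\ge0$ means that $C_F\le R$ on $[1,\infty)$. Monotone convergence gives $\E[X+1]\le R$, so $w=\kappa\mathbf 1+\E[w_X]$ with $\kappa=R-\E[X+1]\ge0$. Since $0\le w_X\le X+1$, Fubini's theorem applies, and Lemma~\ref{lem:thr}(b) gives
\[
G(w;\rall,1)=\kappa\,G(\mathbf 1;\rall,1)+\E\bigl[G(w_X;\rall,1)\bigr]\le0 .
\]
This again contradicts \eqref{eq:contra}.

\medskip
\noindent\textbf{Possibility for $\rho<\rho_0$.}
Let $\tau=1/\rho_0<1/\rho$. Take $w=\mathbf 1$ for Theorem~\ref{thm:early} and $w=w_\tau$ for Theorem~\ref{thm:all}. By Lemmas~\ref{lem:mono}(a) and~\ref{lem:thr}(a), the inequality
\begin{equation}\label{eq:gain}
\int_1^\tau w(y)\lambda_{\rho,s}(y)\,dy>\int_1^\infty w(y)e^{-y}\,dy
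\end{equation}
holds at $s=1$. By continuity, it holds for some $s>1$. Fix this $s$, and put $\gamma=s\rho$.

Let $M\ge2$ be even. The intervals $J_k=[\rho^k,\rho^k\tau)$ are disjoint, and they lie in $(0,1)$ for $k\ge1$. Define
\[
A(y)=
\begin{cases}
-w(y),&y\ge1,\\
-(-\gamma)^{-k}\,w(y/\rho^k),&y\in J_k,\ 1\le k\le M,\\
0,&\text{otherwise}.
\end{cases}
\]
On $J_0\cup\dots\cup J_{M-1}$, inequality \eqref{eq:two} holds with equality. At every other $y\ge0$, both $A(y)$ and $A(\rho y)$ are nonpositive, because $M$ is even. Integrating over each $J_k$ gives
\[
\cL(A)=\int_1^\tau w(y)\Bigl(-\sum_{k=1}^M(-s)^{-k}e^{-\rho^ky}\Bigr)dy-\int_1^\infty w(y)e^{-y}\,dy .
\]
Iterating \eqref{eq:rec} shows that the expression in parentheses equals $\lambda_{\rho,s}(y)-s^{-M}\lambda_{\rho,s}(\rho^My)$. This tends to $\lambda_{\rho,s}(y)$ uniformly on $[1,\tau]$. By \eqref{eq:gain}, we can fix $M$ with $\cL(A)>0$.

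On $[0,1]$, the curve $A$ is piecewise affine with finitely many jumps. It vanishes near $0$, and its jump at $1$ is downward. Replace each jump by a steep linear ramp lying below $A$, changing only values in $(0,1)$. Lowering $A$ preserves \eqref{eq:two}, and sufficiently short ramps preserve $\cL(A)>0$.

Now Lemma~\ref{lem:realize} applies. For Theorem~\ref{thm:early}, take $Z=A$, which equals $-1$ on $[1,\infty)$. For Theorem~\ref{thm:all}, take $Z=A-c_\tau$, which equals $-(\tau+1)$ there. We obtain an algorithm in the required class whose residual curve, at a target below $\Rski$, is bounded and satisfies \eqref{eq:two}. This algorithm is improving.
\end{proof}

The argument shows that \emph{any} solution of \eqref{eq:thresholds} in the stated interval is the corresponding threshold. Each solution is therefore unique in its interval.

\section{Conclusion and Discussion}

The transition in~\cite{BJM26} occurs at a single value of $\rho$ because the dual weights are ordered pointwise. The proof also shows that one late buy time, $1/\rall\approx2.96$, suffices for every $\rho<\rall$. The remaining arithmetic enters through Lemma~\ref{lem:mono}(c) and Lemma~\ref{lem:thr}. Our argument does not determine the best ratio below the thresholds, a question raised in~\cite{BJM26}.

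\appendix
\section{A Short Proof of the Two-Rate Prophet Inequality}\label{app:prophet}

This appendix is independent of the rest of the paper. Let $X_1,\dots,X_n$ be independent nonnegative variables with finite means, not all almost surely zero. At rate $r$, item $i$ survives according to an independent Bernoulli$(r)$ variable $I_i$. The prophet obtains $\OPT(r)=\E[\max_iI_iX_i]$. The optimal online values are $v_{n+1}(r)=0$ and
\[
v_i(r)=v_{i+1}(r)+r\,\E[(X_i-v_{i+1}(r))^+],
\]
and we write $CR(r)=\OPT(r)/v_1(r)$.

Fix $0<q<p\le1$ and let $\rho=q/p$. For a finite sequence $\theta$ in $[0,1]$, put $\pi_r(\theta)=\prod_i(1-r\theta_i)$. For $\phi\in[0,1]$, define $\Gamma(\phi)=\inf\{\pi_p(\theta):\pi_q(\theta)\ge\phi\}$ and
\[
f(\phi)=\frac{1+\rho-(1-\rho)\phi^2}{1-(1-\rho)\phi},\qquad g(\phi)=2-(1-\rho)\phi\,\Gamma(\phi).
\]

\begin{theorem}[{\cite[Theorem~2]{BJM26}}]
The supremum of $\min\{CR(q),CR(p)\}$ over all instances equals $\zeta=\max_{\phi\in[0,1]}\min\{f(\phi),g(\phi)\}$, and $\zeta<2$.
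\end{theorem}

The truncation, the parameter $\phi$, the telescoping product, and the form of the tight instances follow~\cite{BJM26}. We replace its coordinatewise Bernoulli comparison by the pointwise bound $\max_iz_i\le1-\prod_i(1-z_i)$ for $z_i\in[0,1]$, and we avoid computing $\Gamma$.

\begin{proof}
\textbf{The constant.}
For $t\in[0,1]$, the product rule gives $|\frac d{dt}\pi_p(t\theta)|\le\rho^{-1}|\frac d{dt}\pi_q(t\theta)|$. Shrinking $\theta$ to raise $\pi_q$ by $\delta$ thus raises $\pi_p$ by at most $\delta/\rho$. So the nondecreasing function $\Gamma$ is Lipschitz, and the maximum defining $\zeta$ is attained. We have $\zeta<2$ because $g(1)=1+\rho$, while for $\phi<1$,
\[
2-f(\phi)=\frac{(1-\rho)(1-\phi)^2}{1-(1-\rho)\phi}>0 .
\]

\noindent\textbf{Upper bound.}
Write $a_i=v_i(q)$, $b_i=v_i(p)$, $a=a_1$, and $b=b_1$. Since $v+r\,\E[(X_i-v)^+]$ is nondecreasing in $v$ and $r$, we have $a_i\le b_i$. Put $Y_i=\min\{X_i,b_{i+1}\}\le b$ and $u_i=a_i+\rho(b-b_i)\ge a_i$. The two recurrences give
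\[
u_i-u_{i+1}=q\,\E[(Y_i-a_{i+1})^+]\ge0,\qquad u_1=a,\qquad u_{n+1}=\rho b .
\]
In particular, $\phi:=(b-a)/((1-\rho)b)$ lies in $[0,1]$.

Suppose $a<b$, and set $\theta_i=\E[(Y_i-a)^+]/(b-a)\in[0,1]$. For $y\le b$, the ratio $(y-u)^+/(b-u)$ is nonincreasing in $u<b$. Since $a_{i+1}\le u_{i+1}\le a$,
\[
1-q\theta_i\ge1-\frac{q\,\E[(Y_i-u_{i+1})^+]}{b-u_{i+1}}\ge\frac{b-u_i}{b-u_{i+1}} .
\]
The product telescopes to $\pi_q(\theta)\ge\phi$, and hence $\pi_p(\theta)\ge\Gamma(\phi)$. Next,
\[
\max_iI_iX_i\le a+\max_iI_i(Y_i-a)^++\sum_iI_i(X_i-b_{i+1})^+ .
\]
The last sum has expectation $rb/p$. Applying the pointwise bound to the independent variables $z_i=I_i(Y_i-a)^+/(b-a)$ shows that the middle term has expectation at most $(b-a)(1-\pi_r(\theta))$. Therefore
\[
\OPT(r)\le(1+r/p)\,b-(b-a)\,\pi_r(\theta).
\]
If $a=b$, the middle term vanishes, and the same bound holds with $\theta=0$. Substituting $b-a=(1-\rho)\phi b$ gives $CR(q)\le f(\phi)$ and $CR(p)\le g(\phi)$.

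\medskip
\noindent\textbf{Tightness.}
Fix $\phi\in(0,1]$ and $0<\varepsilon<p$. Choose $\theta$ with $\pi_q(\theta)\ge\phi$ and $\pi_p(\theta)\le\Gamma(\phi)+\varepsilon$. Appending entries lowers both products, so we may assume $\pi_q(\theta)=\phi$. Let $c=1-(1-\rho)\phi$. The instance consists of $\lceil1/\varepsilon\rceil$ copies of the constant $c$, then one Bernoulli$(\theta_i)$ variable for each $i$, and finally a variable equal to $1/\varepsilon$ with probability $\varepsilon/p$ and to $0$ otherwise. The recurrence gives $v_1(p)=1$ and $v_1(q)=c$. As $\varepsilon\to0$,
\[
\OPT(r)=1+r/p-(1-c)\,\pi_r(\theta)+o(1)\qquad(r\in\{q,p\}).
\]
Thus $(CR(q),CR(p))\to(f(\phi),g(\phi))$. By the continuity of $f$ and $g$, these instances approach $\zeta$.
\end{proof}

\end{document}
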